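\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\av}[1]{{\rm E}\!\left[#1\right]}
\newcommand{\sla}[1]{{#1}\!\!\!/}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf Measuring the CP-odd $HWW$ Coupling in $e^+e^-\to W^+W^-H$\\
at the International Linear Collider}

\vspace{0.8cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The CP-odd coupling $\tilde b_W$ of the Higgs boson to $W$ pairs is hard to
measure in $H\to WW^\ast$ decays, because the $W$ momenta are small. We show
that in $e^+e^-\to W^+W^-H$ it gives the triple product of the $W$ momenta with
the beam direction a mean whose significance grows with the collision energy.
We derive the mean and the variance in closed form, at tree level and at leading
power in the boson masses. For the 1~TeV run of the International Linear
Collider (ILC), with a cutoff of 1~TeV and an assumed efficiency times purity of
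25\%, the expected error is $\delta\tilde b_W=0.008$. It becomes $0.014$ when
the CP-odd $HZZ$, $H\gamma Z$ and $H\gamma\gamma$ couplings are independent
parameters constrained by other measurements. This is about an order of
magnitude below the existing direct ILC projection. We also derive a bound on
the competing method: the four-jet $H\to WW^\ast$ decays of the entire ILC
programme cannot give less than $0.015$, even with a perfect detector and
perfect charm tagging. No detector simulation is performed.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

Since the discovery of the Higgs boson \cite{discovery}, its couplings to the
electroweak gauge bosons have been found to agree with the Standard Model (SM).
A CP-odd component in these couplings would be a clear sign of new physics. If
the new physics is described by dimension-six operators built from one Higgs
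doublet, the CP-odd $HWW$ coupling is fixed by the neutral ones. An independent
measurement of it therefore tests both CP invariance and the way in which the
electroweak symmetry is realised.

Takubo {\it et al.}\ \cite{Takubo} studied such a measurement at the
International Linear Collider (ILC), with a full simulation of
$ZH\to\nu\bar\nu WW^\ast\to\nu\bar\nu\,4j$ at 250~GeV. Their baseline fit does
not determine the sign of the CP-odd coupling, and they obtained a weak
sensitivity to it with charm-jet charges and four times the luminosity. Ogawa
\cite{OgawaThesis} extended the study to further channels and to 500~GeV. In the
normalisation of Eq.~(\ref{eq:L}) below, the resulting error is
$\delta\tilde b_W\approx0.2$,\footnote{We quote this rounded figure from memory
and for orientation. The comparison with decay measurements in
Table~\ref{tb:results} does not depend on it.} whereas the same programme gives
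$\delta\tilde b_Z=0.0078$ for the $HZZ$ vertex \cite{OFT}. The large $W$-fusion
sample has little linear sensitivity to $\tilde b_W$, since both neutrinos
escape \cite{Biswal}. More recent studies of Higgs-strahlung \cite{recentZH}
assume the dimension-six relation. At the Large Hadron Collider the coupling is
probed by a triple product in $WH$ production \cite{Delaunay,Silva} and by gauge
boson fusion. The present dimension-six limits \cite{Silva,ATLAS} correspond to
an error on $\tilde b_W$ of order $0.1$.

Here we use the process $e^+e^-\to W^+W^-H$, whose SM rate was calculated in
\cite{Baillargeon}. Kumar, Poulose and Sahoo \cite{Kumar} studied its dependence
on dimension-six operators, including CP-odd ones, and theirs is the closest
earlier work. They used the rate and CP-even effects in distributions, which do
not depend on the sign of a CP-odd coefficient. The process has also been
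proposed for measuring the ratio of the SM-like $HWW$ and $HZZ$ couplings
\cite{Chiang}. We draw on three known ideas. A modified Higgs coupling makes
amplitudes with longitudinal bosons grow with energy \cite{growth}. Five-point
amplitudes can evade the helicity rules that suppress interference at four
points \cite{interference}. Triple products of momenta provide null tests of CP
\cite{DV}.

Our main result is the pair of moments (\ref{eq:moments}) of a single CP-odd
triple product, and the error (\ref{eq:reach}) that follows from them. The
observable needs only two dijet transverse momenta and a lepton charge, and it
determines the sign of the coupling. We also derive an upper bound on the
information in an $H\to WW^\ast$ decay, so that the two methods can be compared
on the same data set. Unlike those of \cite{Takubo,OgawaThesis}, our numbers are
analytic projections with an assumed efficiency, and they use the 1~TeV stage of
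the ILC.

Section~\ref{sec:model} gives the effective Lagrangian and derives the
differential cross section. Section~\ref{sec:sens} calculates the sensitivity.
Section~\ref{sec:disc} contains the bound for decays and examines the
assumptions, and Section~\ref{sec:summary} concludes.

\section{Physics Model}
\label{sec:model}

We add to the SM the unitary-gauge interaction
\begin{equation}
\label{eq:L}
{\cal L}=\frac{H}{\Lambda}\left[b_W W^+_{\mu\nu}W^{-\mu\nu}
+\frac{b_Z}{2}Z_{\mu\nu}Z^{\mu\nu}+b_{\gamma Z}F_{\mu\nu}Z^{\mu\nu}
+\frac{b_\gamma}{2}F_{\mu\nu}F^{\mu\nu}\right]+\widetilde{\cal L}\ .
\end{equation}
In $\widetilde{\cal L}$ each $b$ is replaced by $\tilde b$, and one field
strength in each term by its dual
$\tilde X^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}X_{\rho\sigma}$, with
$\epsilon^{0123}=+1$. All eight coefficients are real and independent. The
parameters of \cite{Takubo} are $b=b_W$ and $\tilde b=\tilde b_W/2$. Their
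rescaling $a$ of the SM vertex is CP-even. It cannot contribute to a CP-odd mean
at first order in the anomalous couplings, and we omit it.

We take $D_\mu=\partial_\mu-igT^aW^a_\mu-ig'YB_\mu$ and write $s_w$, $c_w$ and
$t$ for the sine, cosine and tangent of the weak mixing angle $\theta_w$. The
$W^a_{\mu\nu}$ are the non-Abelian field strengths, with
$Z_{\mu\nu}=c_wW^3_{\mu\nu}-s_wB_{\mu\nu}$ and
$F_{\mu\nu}=s_wW^3_{\mu\nu}+c_wB_{\mu\nu}$. A more general definition of
$W^\pm_{\mu\nu}$ is treated in Section~\ref{sec:contact}.

We work at tree level and at leading power in $M^2/s$, where $M$ stands for any
of $M_W$, $M_Z$ and $M_H$. By the equivalence theorem \cite{ET}, a longitudinal
$W$ may then be replaced by the Goldstone boson in the doublet
$\phi=(G^+,(v+H+iG^0)/\sqrt2)$. To restore the Goldstone fields in (\ref{eq:L}),
one reads $W^3_{\mu\nu}$ as the component of $W^a_{\mu\nu}$ along
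$-\phi^\dagger\sigma^a\phi/\phi^\dagger\phi$, and $W^\pm_{\mu\nu}$ as the
orthogonal components. To first order in $G^\pm$,
\[
W^\pm_{\mu\nu}\to W^\pm_{\mu\nu}+\frac2vG^\pm W^3_{\mu\nu}\ ,\qquad
W^3_{\mu\nu}\to W^3_{\mu\nu}-\frac2v\left(G^+W^-_{\mu\nu}+G^-W^+_{\mu\nu}\right).
\]
This produces the contact interaction
\begin{equation}
\label{eq:contact}
\frac{2H}{\Lambda v}\,G^+W^{-\mu\nu}\left[b_WW^3_{\mu\nu}
-(c_wb_Z+s_wb_{\gamma Z})Z_{\mu\nu}
-(c_wb_{\gamma Z}+s_wb_\gamma)F_{\mu\nu}\right]+{\rm h.c.}
\end{equation}
and its dual.

For $v\to0$ every SM vertex has an even number of scalars. The leading SM
amplitudes, of order $g^3/\sqrt s$, therefore have one transverse and one
longitudinal $W$, and the others are smaller by $M/\sqrt s$. The interaction
(\ref{eq:contact}) contributes to these same leading states, at order
$gb\sqrt s/(\Lambda v)$. No other anomalous vertex containing a Goldstone field
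fits into a tree diagram for this process, because only one leg can lead to the
electron line and each vertex has at least two gauge fields. The anomalous
vertices without Goldstone fields contribute at order $g^2b/\Lambda$ to the
states that are suppressed in the SM, and with a further factor $M/\sqrt s$ to
the leading states. Their effect on the polarisation-summed interference is thus
of relative order $M^2/s$.

Consider $e^+_R(1)\,e^-_L(2)\to W^+(3)\,G^-(4)\,H(5)$. We take all momenta $k_i$
outgoing and use the spinor conventions of \cite{Dixon}, with
$s_{ij}=2k_i\cdot k_j=\ab{ij}[ji]$ and $s=s_{12}$. Let
$\ell^\mu=\langle1|\gamma^\mu|2]$, let $\varepsilon$ be the polarisation vector
of the outgoing $W^+$, and set
\[
A=1+t^2\ ,\qquad B=1-t^2\ ,\qquad j=k_5-k_4\ .
\]
The SM amplitude is
\begin{align}
\label{eq:SM}
{\cal M}_{\rm SM}=\frac{g^3}{2}\bigg\{
&-A\frac{(\varepsilon\cdot k_5)(\ell\cdot k_4)}{s\,s_{35}}
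+B\frac{(\varepsilon\cdot k_4)(\ell\cdot k_5)}{s\,s_{34}}
-t^2\frac{\varepsilon\cdot\ell}{2s}\nonumber\\
&+\frac{2(\varepsilon\cdot k_4)(\ell\cdot k_5)
-2(\varepsilon\cdot k_5)(\ell\cdot k_4)
-(k_3\cdot j)(\varepsilon\cdot\ell)}{s\,s_{45}}\nonumber\\
&-\frac{\langle1|\sla\varepsilon\,(\sla k_1+\sla k_3)\,\sla j|2]}
{2s_{13}s_{45}}\bigg\}\ .
\end{align}
The terms are, in order, the two emissions from the scalar line, the seagull
vertex, the triple gauge vertex and neutrino exchange. Their sum vanishes for
$\varepsilon\to k_3$, as it must.

The electron current generates the fields $W^3_\mu=-g\ell_\mu/2s$ and
$B_\mu=-g'\ell_\mu/2s$. For an outgoing boson of helicity $\pm1$, the tensor
$f^{\mu\nu}=k_3^\mu\varepsilon^\nu-k_3^\nu\varepsilon^\mu$ obeys
$\tilde f=\pm if$. Equation~(\ref{eq:contact}) then gives
\begin{equation}
\label{eq:anom}
{\cal M}_{\rm an}=\frac{g^3}{2s}\,(\kappa\pm i\tilde\kappa)\,
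\ell_\mu f^{\mu\nu}(k_4+k_5)_\nu\ ,\qquad
\tilde\kappa=\frac{v\,(\tilde b_W-\tilde b_N)}{\Lambda M_W^2}\ ,
\end{equation}
where the neutral couplings enter through the single combination
\begin{equation}
\label{eq:bN}
\tilde b_N=\cos2\theta_w\,\tilde b_Z+t\,(3-4s_w^2)\,\tilde b_{\gamma Z}
+2s_w^2\,\tilde b_\gamma\ .
\end{equation}
The same formulas without tildes define $\kappa$ and $b_N$.

We choose $\varepsilon_+^\mu=\langle1|\gamma^\mu|3]/(\sqrt2\ab{13})$ and
$\varepsilon_-^\mu=\langle3|\gamma^\mu|2]/(\sqrt2[32])$. Both satisfy
$\varepsilon\cdot\ell=0$, and the first also removes the neutrino diagram. With
the Schouten identity, (\ref{eq:SM}) becomes
\begin{align*}
{\cal M}^+_{\rm SM}&=\frac{g^3\ab{14}\ab{15}}{2\sqrt2\,s\,\ab{13}}
\left(-A\frac{[42]}{\ab{35}}+B\frac{[52]}{\ab{34}}+2\frac{[23]}{\ab{45}}\right),\\
{\cal M}^-_{\rm SM}&=\frac{g^3[42][52]}{2\sqrt2\,s\,[32]}
\left(-A\frac{\ab{14}}{[53]}+B\frac{\ab{15}}{[43]}-2\frac{\ab{13}}{[54]}
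-\frac{2s}{[54][31]}\right).
\end{align*}
We now write $2=A+B$ and simplify the coefficients of $A$ and $B$ separately,
using momentum conservation and the Schouten identity. Adding (\ref{eq:anom}),
we find
\begin{equation}
\label{eq:amp}
{\cal M}^\pm=-\frac{g^3}{2\sqrt2}\left[X_\pm+(\kappa\pm i\tilde\kappa)Y_\pm\right],
\end{equation}
\begin{align*}
X_+&=\frac{\ab{14}\ab{15}}{\ab{12}\ab{13}\ab{45}}
\left(A\frac{\ab{15}}{\ab{35}}+B\frac{\ab{14}}{\ab{34}}\right),&
Y_+&=\frac{[23]^2}{[12]}\ ,\\
X_-&=\frac{[24][25]}{[12][13][45]}
\left(A\frac{[15]}{[35]}+B\frac{[14]}{[34]}\right),&
Y_-&=\frac{\ab{13}^2}{\ab{12}}\ .
\end{align*}

In the centre-of-mass frame, with the electron along $+\hat z$, define for
$i=3,4,5$
\[
\alpha_i=\frac{E_i+k_i^z}{\sqrt s}\ ,\quad
\beta_i=\frac{E_i-k_i^z}{\sqrt s}\ ,\quad
\gamma_i=1-\alpha_i-\beta_i\ ,\quad
z_i=\frac{k_i^x+ik_i^y}{E_i+k_i^z}\ ,
\]
and $z_{ij}=z_i-z_j$. Each of the sets $\alpha_i$, $\beta_i$, $\gamma_i$ sums to
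one, and $s\gamma_i$ is the squared mass of the pair recoiling against particle
$i$. Our observable is
\begin{equation}
\label{eq:J}
J=\frac{\hat z\cdot({\bf k}_{W^+}\times{\bf k}_{W^-})}{s}\ .
\end{equation}
For cyclic permutations $(ijk)$ of $(345)$ one has
\begin{equation}
\label{eq:ident}
|z_{ij}|^2=\frac{\gamma_k}{\alpha_i\alpha_j}\ ,\qquad
{\rm Im}\,(z_i^\ast z_j)=\frac{J}{\alpha_i\alpha_j}\ .
\end{equation}
The angle brackets are proportional to $z_{ij}$, with $z_1=\infty$ and $z_2=0$.
It follows that
\begin{align}
\label{eq:S}
S\equiv s\left(|X_+|^2+|X_-|^2\right)
&=\frac{\alpha_4\alpha_5+\beta_4\beta_5}{\alpha_3^2\gamma_3}
\left|\frac{A}{z_{35}}+\frac{B}{z_{34}}\right|^2\nonumber\\
&=(\alpha_4\alpha_5+\beta_4\beta_5)\left[\frac{2}{\alpha_3\gamma_3}
\left(\frac{A\alpha_5}{\gamma_4}+\frac{B\alpha_4}{\gamma_5}\right)
-\frac{AB}{\gamma_4\gamma_5}\right],\\
I\equiv-X_+Y_+^\ast-X_-^\ast Y_-
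&=\frac{z_3^2+z_4z_5}{z_{45}}\left(\frac{A}{z_{35}}+\frac{B}{z_{34}}\right).
\end{align}
Massless three-body phase space has volume $s/256\pi^3$. Writing $d\hat\Phi$ for
the same measure normalised to one, we obtain the $e^-_Le^+_R$ cross section
\begin{equation}
\label{eq:xsec}
\frac{d\sigma}{d\hat\Phi}=\sigma_0\Big[S
-2s\,(\kappa\,{\rm Re}\,I+\tilde\kappa\,{\rm Im}\,I)
+s^2(\kappa^2+\tilde\kappa^2)(\alpha_3^2+\beta_3^2)\Big]+({\rm CP})\ ,
\end{equation}
with $\sigma_0=g^6/(4096\pi^3s)$. The term (CP) describes a transverse $W^-$ and
a longitudinal $W^+$. It follows from the first by the substitutions
$({\bf k}_3,{\bf k}_4,{\bf k}_5)\to(-{\bf k}_4,-{\bf k}_3,-{\bf k}_5)$ and
$\tilde\kappa\to-\tilde\kappa$, under which $J\to-J$.

It is useful to split $I=I_4+I_5$ according to the two momenta in
(\ref{eq:anom}). Keeping only $k_m$, with $m=4$ or $5$, multiplies $Y_+^\ast$ by
$\alpha_mz_{3m}/z_3$ and $Y_-$ by $-\beta_mz_{3m}/z_m$. Hence
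\[
I_4=(\alpha_4z_3-\beta_4z_5)\left(\frac{2}{z_{45}}-\frac{A}{z_{35}}\right),\qquad
I_5=(\alpha_5z_3-\beta_5z_4)\left(\frac{2}{z_{45}}+\frac{B}{z_{34}}\right).
\]
From (\ref{eq:ident}) we have
${\rm Im}(z_i/z_{ij})={\rm Im}(z_j/z_{ij})=J/\gamma_k$ for cyclic $(ijk)$, and
${\rm Im}(z_3/z_{45})=-J(1-\alpha_3)/(\alpha_3\gamma_3)$. With $C_4=A$ and
$C_5=B$, the CP-odd interference is therefore
\begin{equation}
\label{eq:ImI}
{\rm Im}\,I_m=J\left[-\frac{2\alpha_m}{\alpha_3\gamma_3}
+(\alpha_m-\beta_m)\left(\frac{2}{\gamma_3}+\frac{C_m}{\gamma_m}\right)\right].
\end{equation}

\section{Calculation of the Sensitivity}
\label{sec:sens}

\subsection{Running Conditions and Event Sample}

We take $\Lambda=1$~TeV, $v=246$~GeV, $M_W=80.4$~GeV, $M_Z=91.19$~GeV and
$M_H=125$~GeV, so that $g^2=0.427$ and $t^2=0.286$. The ILC running scenario
\cite{scenario} has 2, 4 and 8~ab$^{-1}$ at 250, 500 and 1000~GeV. We use only
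the 1~TeV samples with $P(e^-)=-0.8$, namely 3.2~ab$^{-1}$ with $P(e^+)=+0.2$
and 0.8~ab$^{-1}$ with $P(e^+)=-0.2$. They amount to $L=2.0$~ab$^{-1}$ of
$e^-_Le^+_R$ collisions and 0.18~ab$^{-1}$ of $e^-_Re^+_L$ collisions.

We require $H\to b\bar b$, one hadronic $W$ decay, and one $W$ decay to an
electron or muon of charge $Q_l$. The combined branching ratio is
${\cal B}=0.58\times0.292=0.169$. By transverse momentum conservation,
\begin{equation}
J=Q_l\,\hat z\cdot({\bf k}_{jj}\times{\bf k}_{b\bar b})/s\ .
\end{equation}
Neither the neutrino momentum nor a jet charge is needed, and $J$ is unchanged
by boosts along the beam.

The states $e^-_Le^+_R$ and $e^-_Re^+_L$ are each mapped to themselves by CP.
For a CP-symmetric selection, the mean of $J$ therefore vanishes for every
CP-conserving process with these initial states, to all orders and for any
masses. The backgrounds, mainly $t\bar t$ and $W^+W^-Z$
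\cite{Baillargeon,Kumar}, add only to the variance. We model the selection by a
uniform efficiency, and let $q$ be this efficiency times the signal fraction of
$\sum J^2$. Our benchmark $q=1/4$ is an assumption.

\subsection{Moments of the Triple Product}

Write $\bar y=1-y$ and $\bar\eta=1-\eta$, and parametrise phase space by
\[
\gamma_3=\gamma=1-x\ ,\quad\gamma_4=xy\ ,\quad\gamma_5=x\bar y\ ,\quad
\alpha_3=x\eta\ ,\quad\beta_3=x\bar\eta\ ,
\]
together with the azimuth $\psi$ of the beam about ${\bf k}_3$, measured from
the event plane. Here $x,y,\eta\in[0,1]$ and
$d\hat\Phi=2x\,dx\,dy\,d\eta\,d\psi/2\pi$. With
$r=2\sqrt{\gamma y\bar y\eta\bar\eta}\,\cos\psi$,
\[
\alpha_4=\bar y\bar\eta+\gamma y\eta+r\ ,\qquad
\alpha_5=y\bar\eta+\gamma\bar y\eta-r\ ,\qquad
J^2=x^2\gamma\,y\bar y\,\eta\bar\eta\sin^2\psi\ .
\]
The $\beta_m$ follow from the $\alpha_m$ by $\eta\leftrightarrow\bar\eta$ and
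$r\to-r$. We denote the average over $d\hat\Phi$ by E. All the integrals below
reduce to
\[
\av{x^m\gamma^n}=\frac{2\,(m+1)!\,n!}{(m+n+2)!}\ ,\qquad
\av{y^m\bar y^n}=\av{\eta^m\bar\eta^n}=\frac{m!\,n!}{(m+n+1)!}\ .
\]

For the first moment we allow a weight $h$ that depends on the $\gamma_i$. The
reflection $k^z\to-k^z$ exchanges $\alpha_i$ and $\beta_i$ and leaves $J$ and
the $\gamma_i$ fixed, so the second term of (\ref{eq:ImI}) averages to zero.
Integrating the first term over $\psi$ and $\eta$ gives
\begin{equation}
\label{eq:first}
\begin{split}
\av{hJ\,{\rm Im}\,I_4}&=-\tfrac16\,\av{h\,xy\bar y\,(2\bar y+\gamma y)},\\
\av{hJ\,{\rm Im}\,I_5}&=-\tfrac16\,\av{h\,xy\bar y\,(2y+\gamma\bar y)}.
\end{split}
\end{equation}
For $h=1$ both are equal to $-1/48$.

In the second moment, $J^2$ cancels every soft and collinear pole of $S$:
\begin{align*}
J^2S&=(\alpha_4\alpha_5+\beta_4\beta_5)\sin^2\psi
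\left[2A\,\bar\eta\bar y\,\alpha_5+2B\,\bar\eta y\,\alpha_4
-AB\,\gamma\eta\bar\eta\right],\\
\alpha_4\alpha_5+\beta_4\beta_5&=y\bar y(1+\gamma^2)(\eta^2+\bar\eta^2)
+2\gamma\eta\bar\eta(y^2+\bar y^2)\\
&\qquad+r(1+\gamma)(y-\bar y)(\bar\eta-\eta)-2r^2\ .
\end{align*}
No cut is needed to define either moment. The average of $J^2S$ over $\psi$ and
$\eta$ is
\begin{equation}
\label{eq:dalitz}
2A\,Q(\gamma,y)+2B\,Q(\gamma,\bar y)-AB\,R(\gamma,y)\ ,
\end{equation}
where
\begin{align*}
120\,Q&=(14-19\gamma+13\gamma^2)\,y^2\bar y^2+6\gamma\,y\bar y
+\gamma(7-11\gamma+6\gamma^2)\,y\bar y^3+4\gamma^2\bar y^2\ ,\\
60\,R&=\gamma\,(3x^2y\bar y+2\gamma)\ .
\end{align*}
The remaining integrations give
\[
\av{Q}=\frac{\av{28+43\gamma+73\gamma^2+18\gamma^3}}{7200}=\frac{563}{72000}\ ,
\qquad
\av{R}=\frac{\av{\gamma(1+\gamma)^2}}{120}=\frac{23}{3600}\ .
\]
The term (CP) in (\ref{eq:xsec}) doubles both moments. Using $A+B=2$ and
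$AB=1-t^4$, we arrive at
\begin{equation}
\label{eq:moments}
\boxed{\ \int J\,d\sigma=\frac{\sigma_0\,s\,\tilde\kappa}{6}\ ,\qquad
\int J^2\,d\sigma_{\rm SM}=\sigma_0\,\frac{448+115\,t^4}{9000}\ .\ }
\end{equation}

Right-handed electrons couple only to $B_\mu$. Their cross section follows from
the mirror image of the formulas above with $A=-B=2t^2$, where the explicit
factors of 2 in (\ref{eq:S}), (\ref{eq:ImI}) and (\ref{eq:dalitz}) are replaced
by $A+B=0$. The first moment then vanishes for any anomalous coefficient, and
the second is $23t^4\sigma_0/450$. In our samples this adds $0.7\%$ to the
variance, which we neglect.

\subsection{Analysis Results}
\label{sec:results}

For Poisson-distributed events, the sum of $J$ over the sample has mean and
variance equal to the two moments (\ref{eq:moments}) times the luminosity.
Including branching ratio, efficiency and background, the $1\sigma$ error at the
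SM point is given by
\begin{equation}
\frac{1}{[\delta(\tilde b_W-\tilde b_N)]^2}
=q\,{\cal B}L\,\frac{125\,g^2}{128\pi^3(448+115\,t^4)}\,\frac{s}{\Lambda^2v^2}
=q\,{\cal B}L\times189~{\rm fb}\times\frac{s}{{\rm TeV}^2}\ ,
\end{equation}
that is,
\begin{equation}
\label{eq:reach}
\delta(\tilde b_W-\tilde b_N)=\frac{0.0040}{\sqrt q}
\left(\frac{1~{\rm TeV}}{\sqrt s}\right)
\left(\frac{2~{\rm ab}^{-1}}{L}\right)^{1/2}.
\end{equation}
With the neutral couplings set to zero and $q=1/4$, this is
$\delta\tilde b_W=0.008$. The sign of $\sum J$ gives the sign of the coupling.

If the neutral couplings are free, we also need the combination
$\tilde b_N=0.555\,\tilde b_Z+1.13\,\tilde b_{\gamma Z}+0.445\,\tilde b_\gamma$.
The full simulation of $e^+e^-\to ZH$ in \cite{OFT}, Eqs.~(2.4) and (2.5), gives
$\delta\tilde b_Z=0.023$ for 500~fb$^{-1}$ at 500~GeV. This holds for each of
the polarisations $(\mp0.8,\pm0.3)$, with $\tilde b_{\gamma Z}=0$. It scales to
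$0.013$ for the 1.6~ab$^{-1}$ planned with each. Photon and $Z$ exchange have
the same Lorentz structure, so an electron of weak isospin $T_3$ measures
\[
\tilde b_Z-\frac{s_wc_w}{T_3+s_w^2}\left(1-\frac{M_Z^2}{s}\right)
\tilde b_{\gamma Z}\ .
\]
At 500~GeV these combinations are
$\tilde b_L=\tilde b_Z+1.45\,\tilde b_{\gamma Z}$ and
$\tilde b_R=\tilde b_Z-1.81\,\tilde b_{\gamma Z}$, so that
\begin{equation}
\tilde b_N=0.65\,\tilde b_L-0.10\,\tilde b_R+0.445\,\tilde b_\gamma\ .
\end{equation}
Neglecting the wrong-chirality fractions of the two samples, which are 4\% and
9\%, the first two terms have a combined error of $0.009$.

The last term is bounded by the diphoton width, since
$\Gamma(H\to\gamma\gamma)\ge\tilde b_\gamma^2M_H^3/(16\pi\Lambda^2)$ whatever
the CP-even amplitude may be. A width below 11~keV, about 1.2 times the SM
value, implies $0.445\,|\tilde b_\gamma|<0.0075$. Treating this whole range as a
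further $1\sigma$ error, we obtain
\begin{equation}
\label{eq:final}
\delta\tilde b_W=0.014\qquad(q=1/4)\ ,
\end{equation}
with no relation assumed among the four CP-odd couplings. In the normalisation
of \cite{Takubo} this is $\delta\tilde b=0.007$. Table~\ref{tb:results} compares
these results with the bounds derived in the next section.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|r|r|}
\hline
Method & $q=1$ & $q=1/4$\\ \hline
$H\to WW^\ast\to4j$, perfect charm tagging & $\ge0.015$ & $\ge0.030$\\
All $H\to WW^\ast$, neutrino momenta also known & $\ge0.009$ & $\ge0.018$\\ \hline
$W^+W^-H$, neutral couplings set to zero & $0.004$ & $0.008$\\
$W^+W^-H$, neutral couplings measured & $0.012$ & $0.014$\\ \hline
\end{tabular}
\end{center}
\caption{Expected $1\sigma$ errors on $\tilde b_W$ for $\Lambda=1$~TeV. The
first two rows are lower bounds for all Higgs bosons produced at 250, 500 and
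1000~GeV, with uniform efficiency $q$, perfect resolution and no background. The
last row uses the same realistic errors on the neutral couplings in both
columns.}
\label{tb:results}
\end{table}

\section{Discussions}
\label{sec:disc}

\subsection{The limit of the decay measurement}
\label{sec:decay}

The published decay analyses use neither optimal observables nor the 1~TeV data,
so we should ask how far they could be improved. We bound their Fisher
information at the SM point. As in the analytic treatment of \cite{Takubo}, we
use the tree-level $WW^\ast$ amplitude with massless fermions.

Let $m_1,m_2$ be the virtual $W$ masses, $p$ their momentum in the Higgs frame,
and $\lambda=(M_H^2-m_1^2-m_2^2)/(2m_1m_2)\ge1$. The longitudinal and transverse
amplitudes are in the ratio $\lambda:(1\mp i\delta)$, with
$\delta=\tilde b_W\,vM_Hp/(\Lambda M_W^2)$ \cite{Takubo}. To first order,
$\tilde b_W$ leaves the rate and the mass spectrum unchanged, and shifts the
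angle $\varphi$ between the decay planes by $\delta$. Since
$M_H^2\ge2m_1m_2(1+\lambda)$,
\begin{equation}
\label{eq:pmax}
M_H^2p^2=m_1^2m_2^2(\lambda^2-1)\le\frac{M_H^4}{4}\,\frac{\lambda-1}{\lambda+1}\ .
\end{equation}
In terms of the helicity angles, put $c=\cos\theta_1\cos\theta_2$ and
$u=\sin\theta_1\sin\theta_2$. The SM angular distribution is
\begin{align*}
w&=\left|\lambda u+(1+c)\cos\varphi
+i(\cos\theta_1+\cos\theta_2)\sin\varphi\right|^2\\
&=(1+c+\lambda u\cos\varphi)^2+(\lambda^2-1)u^2\sin^2\varphi\\
&=u^2\left[\cosh(\rho+\chi)+\cos\varphi\right]
\left[\cosh(\rho-\chi)+\cos\varphi\right],
\end{align*}
where $\cosh\rho=\lambda$, $\cosh\chi=(1+c)/u$ and $\rho,\chi\ge0$. Its angular
average is $4(\lambda^2+2)/9$. The information on $\delta$ is the angular
average of $(\partial_\varphi w)^2/w$, divided by this number.

Suppose first that fermion and antifermion are distinguished in both $W$ decays.
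The $\varphi$ average of $\sin^2\varphi/(\cosh\tau+\cos\varphi)$ is
$e^{-|\tau|}$. The $\varphi$ average of $(\partial_\varphi w)^2/w$ is therefore
\[
2u^2\left[1+\sinh\rho\,\sinh\chi
\left(e^{-|\rho-\chi|}-e^{-\rho-\chi}\right)\right].
\]
The second term in the bracket equals
$(1-e^{-2\max(\rho,\chi)})\sinh^2\min(\rho,\chi)$, which is at most
$\sinh^2\chi$. The whole expression is thus at most $2(1+c)^2$, whose average is
$20/9$. The information on $\delta$ is at most $5/(\lambda^2+2)$.

If the daughters of either $W$ are not distinguished, $w$ is replaced by its
average over their exchange,
\[
w_0=1+(c+\lambda u\cos\varphi)^2+(\lambda^2-1)u^2\sin^2\varphi\ \ge\ 1\ .
\]
Here $\partial_\varphi w_0=-2u\sin\varphi\,(\lambda c+u\cos\varphi)$ has mean
square $8(\lambda^2+4)/225$. The information on $\delta$ is then at most
$2(\lambda^2+4)/[25(\lambda^2+2)]$.

We combine these bounds with (\ref{eq:pmax}), using
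\begin{align*}
(\lambda+1)(\lambda^2+2)-18(\lambda-1)&=(\lambda-2)^2(\lambda+5)\ge0\ ,\\
(\lambda+1)(\lambda^2+2)-(\lambda-1)(\lambda^2+4)&=2(\lambda^2-\lambda+3)>0\ .
\end{align*}
For all $m_1,m_2$, the information per decay on $\tilde b_W$ is at most $5/72$
in the first case and $1/50$ in the second, in units of
$(vM_H^2/\Lambda M_W^2)^2$. Smearing, jet misassignment and backgrounds can only
lower it. If a fraction $f$ of $N$ decays belongs to the first case, the
Cram\'er--Rao inequality gives, for any locally unbiased estimator,
\begin{equation}
\label{eq:CR}
\delta\tilde b_W\ \ge\ \frac{\Lambda M_W^2}{vM_H^2}
\left[N\left(\frac{5f}{72}+\frac{1-f}{50}\right)\right]^{-1/2}.
\end{equation}

With perfect charm tagging, and no separation of $u$ from $\bar d$ jets, the
four-jet mode has $f=1/4$ and the bound is $9.3/\sqrt N$. Adding all leptonic
decays, and granting knowledge of the neutrino momenta, gives $f\simeq4/9$ and
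$8.2/\sqrt N$. Even $f=1$ gives only $6.4/\sqrt N$. Averaged over the running
scenario, the Higgs production cross sections at the three energies are below
0.3, 0.2 and 0.3~pb, so the programme yields fewer than $3.8\times10^6$ Higgs
bosons. Branching ratios of $0.098$ and $0.214$ then give the first two rows of
Table~\ref{tb:results}. At equal efficiency $q=1/4$, the projection
(\ref{eq:final}) lies a factor of two below the limit for the decay mode of
\cite{Takubo}, and also below the limit for all modes together.

\subsection{Isolating the three-point vertex}
\label{sec:contact}

The non-Abelian part of $W^\pm_{\mu\nu}$ contains $HWW\gamma$ and $HWWZ$
vertices, to which the decay is insensitive. Electromagnetic gauge invariance
requires the first, but one may wish to leave the second free. We therefore
multiply the $Z$ term of $W^\pm_{\mu\nu}$ in (\ref{eq:L}) by $1+\xi$. The value
$\xi=-1$ gives a field strength that is covariant under electromagnetism alone.

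Substituting $W^+_\nu\to i\partial_\nu G^+/M_W$ in the extra term adds
$(2c_w\xi/v)(Z_\mu\partial_\nu G^+-Z_\nu\partial_\mu G^+)$ to $W^+_{\mu\nu}$. In
(\ref{eq:anom}) this amounts to the replacement
\begin{equation}
(\tilde b_W-\tilde b_N)(k_4+k_5)\ \to\
(\tilde b_W-\tilde b_N)(k_4+k_5)+\xi\cos2\theta_w\,\tilde b_W\,k_4\ .
\end{equation}
Since $I_4$ and $I_5$ contribute equally, the mean of $J$ now measures
$(1+0.28\,\xi)\,\tilde b_W-\tilde b_N$. It retains 72\% of its slope at
$\xi=-1$.

The dependence on $\xi$ can be removed altogether. For $h=\gamma_5=m_{WW}^2/s$,
the two averages in (\ref{eq:first}) are $-32/3600$ and $-23/3600$. The weight
$32/75-\gamma_5$ therefore cancels the contribution of $I_4$, and
\begin{equation}
J'=J\left(\frac{32}{75}-\frac{m_{WW}^2}{s}\right)\qquad\mbox{obeys}\qquad
\int J'\,d\sigma=\frac{\sigma_0\,s\,\tilde\kappa}{100}
\end{equation}
for every $\xi$. Under the weight (\ref{eq:dalitz}), $\gamma_5$ and $\gamma_5^2$
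have means $0.3023$ and $0.1252$. The second moment of $J'$ is thus $0.049$
times that of $J$, and the error (\ref{eq:reach}) grows by a factor
$\sqrt{0.049}/0.06=3.7$. With the neutral couplings included and $q=1/4$, we
obtain $\delta\tilde b_W=0.03$ for arbitrary $\xi$.

\subsection{Theoretical consideration}

For the operators $\phi^\dagger\phi\,W^a_{\mu\nu}\tilde W^{a\mu\nu}$ and
$\phi^\dagger\phi\,B_{\mu\nu}\tilde B^{\mu\nu}$ considered in \cite{Takubo},
Eq.~(\ref{eq:bN}) gives $\tilde b_N=\tilde b_W$. The growing amplitude is then
absent, and $ZH$ production with the diphoton width already fixes $\tilde b_W$
at the level of $0.01$. We claim no improvement when this relation is imposed.
The role of $J$ is to measure its violation with a similar precision, so that
$\tilde b_W$ is determined without assuming it. We also make no comparison with
indirect limits from electric dipole moments, or with the ultimate reach of
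hadron colliders.

We have assumed that the couplings are constant up to 1~TeV. We have also taken
interactions outside (\ref{eq:L}), such as anomalous triple gauge couplings and
contact terms other than that of Section~\ref{sec:contact}, to be absent or
separately constrained. At the quoted sensitivity $s\tilde\kappa\simeq0.3$. For
three equally energetic bosons transverse to the beam, the anomalous amplitude
is then 6\% of the SM one, so the signal is a small perturbation.

We have not calculated the corrections to (\ref{eq:moments}). Those from the
boson masses are of relative order $M^2/s$, up to logarithms. At 1~TeV a typical
expansion parameter is $3(M_W+M_H)^2/s=0.13$, and we expect these terms,
together with electroweak corrections and beam radiation, to change the moments
by tens of percent. For this reason we quote no result at 500~GeV. None of these
effects can generate a mean of $J$ without CP violation. They could matter in
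the close comparison with the idealised bounds of Table~\ref{tb:results}. The
margin over existing projections is much wider, since even a tenfold loss of
information in (\ref{eq:reach}) would leave $\delta\tilde b_W=0.03$.

\section{Summary}
\label{sec:summary}

We have derived the leading high-energy cross section for $e^+e^-\to W^+W^-H$
with independent anomalous couplings of the Higgs boson to all pairs of
electroweak field strengths. The CP-odd interference gives a nonzero mean to the
triple product $J$, whose first two moments are given by (\ref{eq:moments}). At
fixed luminosity, the error on $\tilde b_W-\tilde b_N$ falls as $1/\sqrt s$.

For the 1~TeV ILC and an assumed efficiency times purity of 25\%, we project
$\delta\tilde b_W=0.008$ with the neutral couplings set to zero, and $0.014$
with them measured. The sign follows from a lepton charge. This is about an
order of magnitude better than the existing direct ILC projection, and at equal
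efficiency it lies below the bound (\ref{eq:CR}) on analyses of $H\to WW^\ast$
decays with perfect charm tagging. A simulation with exact masses and a
realistic selection is needed to fix the final number.

\end{document}
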